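\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Mbar}{\overline{M}}

\begin{document}
\title[Convergence of Landau--Ginzburg potentials.]{Convergence of Frobenius manifolds of Landau--Ginzburg orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the genus zero $n$-point correlators of the algebraic Fan--Jarvis--Ruan--Witten theory of any quasi-homogeneous isolated singularity, with any admissible group, are bounded by $C^{n}n!$. Broad insertions and descendants are allowed. No concavity, invertibility or semisimplicity is assumed. It follows that the formal Frobenius manifold of the theory is always analytic.
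\end{abstract}
\maketitle

\section{Introduction}

The theory of Fan, Jarvis, Ruan and Witten \cite{FJR} attaches a cohomological field theory to a quasi-homogeneous singularity $W$ with a group $G$ of diagonal symmetries. Its genus zero part is a Frobenius manifold, but a priori only a formal one, whereas the Landau--Ginzburg/Calabi--Yau correspondence (see \cite{CR}, \cite{CIR}) is a statement about analytic continuation. As far as I know, convergence has been established only where the correlators can be computed or reconstructed. The known cases include simple and simple elliptic singularities (\cite{FJR}, \cite{KS}), invertible polynomials with the maximal group (\cite{HLSW}, \cite{HPSV}), and certain narrow directions governed by hypergeometric series (\cite{CR}, \cite{CIR}, \cite{Gu}).

In this note we prove convergence in genus zero for all pairs $(W,G)$ and in all directions. More precisely, we show that
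\begin{equation}
|\langle\tau_{k_{1}}(v_{1})\ldots\tau_{k_{n}}(v_{n})\rangle_{0}|\leq C^{n}\,n!\,\|v_{1}\|\cdots\|v_{n}\| \label{main}
\end{equation}
with $C$ depending on $(W,G)$ only. We use the algebraic form of the theory due to Polishchuk and Vaintrob \cite{PV3}, recalled in section 2. On narrow insertions it agrees with the analytic one \cite{CLL}. We bound a correlator by the total dimension of the cohomology of certain vector bundles on a cover of $\Mbar_{0,n}$, and estimate this dimension by a vanishing theorem. The use of Hodge--Riemann relations in section 3 follows Polishchuk \cite{P}. The cutting argument in section 6 is modelled on algebraic Morse inequalities (see \cite{A}).

\subsection{Some notations:}
We work over $\mathbb{C}$. The letters $C,C_{1},C_{2}$ denote positive integers depending only on $(W,G)$, and $C$ may change from line to line. We write $h^{*}(Y,\mathcal{F})=\sum_{t}\dim\mathbb{H}^{t}(Y,\mathcal{F})$. Put $M=M_{0,n}$ and $\Mbar=\Mbar_{0,n}$. We denote by $\Delta$ the boundary of $\Mbar$, by $\psi_{j}$ the cotangent line classes, and we put $\kappa=K_{\Mbar}+\Delta$. Pullbacks of bundles and classes keep their names. For a multi-index $a$ we put $|a|=\sum a_{i}$.

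\section{Spin curves and matrix factorizations.}

For a quasi-homogeneous polynomial $f$ with an isolated critical point put $H(f)=\Omega^{top}/df\wedge\Omega^{top-1}$ and $\mu(f)=\dim H(f)$. Let $\Res$ be the residue pairing on $H(f)$. A matrix factorization $E$ of $f$ has a Chern character $\ch E\in H(f)$. Let $E^{-}$ be the factorization of $-f$ obtained by multiplying the differential by $\sqrt{-1}$. The Riemann--Roch formula of \cite{PV2} gives
\begin{equation}
\chi(E^{-}\otimes E')=\varepsilon\Res(\ch E,\ch E'), \label{hrr}
\end{equation}
where $|\varepsilon|=1$ and $\varepsilon$ depends only on the number of variables.

Let $W$ be a polynomial on $\mathbb{C}^{N}$ with an isolated critical point, homogeneous of weight $1$ for rational weights $0<q_{i}<1$. Let $G$ be a finite group of diagonal symmetries of $W$ which is admissible, that is, contains $(e^{2\pi\sqrt{-1}q_{i}})_{i}$. For $\gamma\in G$ let $W_{\gamma}$ be the restriction of $W$ to $(\mathbb{C}^{N})^{\gamma}$. The state space is $\mathcal{H}=\bigoplus_{\gamma}H(W_{\gamma})^{G}$. A summand is called narrow if $(\mathbb{C}^{N})^{\gamma}=0$ and broad otherwise.

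Fix $n\geq4$ and $\gamma_{1},\ldots,\gamma_{n}\in G$. Put
\[
\mathbb{A}=\bigoplus_{j}(\mathbb{C}^{N})^{\gamma_{j}},\qquad w=-(W_{\gamma_{1}}\oplus\ldots\oplus W_{\gamma_{n}}).
\]
Then $H(w)=\bigotimes_{j}H(W_{\gamma_{j}})$ and $\mu(w)\leq C^{n}$.

Let $S$ be the stack of rigidified spin curves of genus zero with monodromies $\gamma_{j}$ (\cite{PV3}, \S3). It is a smooth proper Deligne--Mumford stack. The forgetful map $S\to\Mbar$ is quasi-finite and flat, and it is \'etale over $M$. The universal curve $\pi:\mathcal{C}\to S$ is a twisted curve whose coarse space is pulled back from $\Mbar$. Let $\Sigma$ be its divisor of markings, $\omega$ its relative dualizing sheaf and $\omega_{\log}=\omega(\Sigma)$. The curve carries line bundles $L_{1},\ldots,L_{N}$ with $L_{i}^{r}\simeq\omega_{\log}^{rq_{i}}$ for some $r>0$. Put $R_{i}=R\pi_{*}L_{i}(-\Sigma)$. The following data are constructed in \cite{PV3}, \S4.

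\begin{itemize}
\item Two-term complexes of vector bundles $\mathcal{A}_{i}\to\mathcal{B}_{i}$ representing $R\pi_{*}L_{i}$. We write $\mathcal{A}=\bigoplus\mathcal{A}_{i}$ and $\mathcal{B}=\bigoplus\mathcal{B}_{i}$.
\item A surjection $Z:\mathcal{A}\to\mathbb{A}\otimes\mathcal{O}_{S}$ representing evaluation at the markings. Its kernel is $\mathcal{A}'=\bigoplus\mathcal{A}'_{i}$, and $\mathcal{A}'_{i}\to\mathcal{B}_{i}$ represents $R_{i}$.
\item A section $\alpha$ of $\mathcal{B}^{\vee}$ on the total space of $\mathcal{A}$, homogeneous of weight $1$ when $\mathcal{A}_{i}^{\vee}$ and $\mathcal{B}_{i}^{\vee}$ have weight $q_{i}$. If $\beta$ is the section of $\mathcal{B}$ given by the differential, then $\langle\alpha,\beta\rangle=Z^{*}w$, and the common zero set of $\alpha$ and $\beta$ is the zero section.
\end{itemize}

The Koszul factorization $\{\alpha,\beta\}=(\Lambda^{\bullet}\mathcal{B}^{\vee},\iota_{\beta}+\alpha\wedge)$ is the kernel of a functor from matrix factorizations to complexes on $S$. The induced map on Hochschild homology, multiplied by $\td(\mathcal{B})\td(\mathcal{A})^{-1}$, takes $v=v_{1}\otimes\ldots\otimes v_{n}$ to the virtual class $\Phi(v)\in H^{*}(S)$ (\cite{PV3}, \S5). The correlators are
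\[
\langle\tau_{k_{1}}(v_{1})\ldots\tau_{k_{n}}(v_{n})\rangle_{0}=\frac{1}{\deg(S/\Mbar)}\int_{S}\Phi(v)\psi^{k},\qquad\psi^{k}=\prod_{j}\psi_{j}^{k_{j}},
\]
and they vanish if $S$ is empty. Here and below we suppress normalizing factors (roots of unity and powers of $|G|$). Their modulus is at most $C^{n}$, so they do not affect (\ref{main}).

It is convenient to replace $S$ by a variety.

\begin{lemma}\label{cover}
Every component of $S$ receives a morphism from a smooth connected projective variety $T$ such that $T\to\Mbar$ is finite, is \'etale over $M$, and is given \'etale locally along $\Delta$ by extracting roots of the equations of the branches of $\Delta$.
\end{lemma}

\begin{proof}
Over $M$ the component is a gerbe with finite abelian band over a finite \'etale cover of $M$. Since $M$ is an iterated fibration in affine curves, cohomology classes of positive degree with finite coefficients die on finite \'etale covers (\cite{SGA}, XI). So some connected finite \'etale cover $U\to M$ lifts to the component.

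Let $T$ be the normalization of $\Mbar$ in the field generated by $\mathbb{C}(U)$ and the $e$-th roots of all cross-ratios. Locally the branches of $\Delta$ have cross-ratios $t_{l}$ as equations, and every cross-ratio is a unit times a Laurent monomial in the $t_{l}$. For sufficiently divisible $e$, Abhyankar's lemma shows that $T$ is given \'etale locally by $t_{l}=\tau_{l}^{e}$. After multiplying $e$ by the orders of the stabilizers of $S$, the valuative criterion extends the lift to an open set $T'\subset T$ whose complement has codimension at least two. The normalization of $T\times_{\Mbar}S$ in $T'$ is \'etale over $T$ by purity of the branch locus, hence equals $T$. So the lift extends to $T$.
\end{proof}

From now on everything is pulled back to such a $T$, and $\deg T$ is its degree over $\Mbar$. For a vector bundle $F$ on $T$ put
\[
E_{F}=RZ_{*}(\{\alpha,\beta\}\otimes F).
\]
The support of $\{\alpha,\beta\}$ is proper, so $E_{F}$ is equivalent to a graded factorization of $w$ of finite rank. The map $F\mapsto\ch E_{F}$ extends linearly to $K(T)_{\mathbb{Q}}$. For a class $u$ in the rational Chow ring of $T$ define $F_{u}\in K(T)_{\mathbb{Q}}$ and $x(u)\in H(w)$ by
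\[
\ch(F_{u})\td(T)\td(\mathcal{A})\td(\mathcal{B})^{-1}=u,\qquad x(u)=\ch E_{F_{u}}.
\]
Functoriality of Hochschild homology, applied to $R\Gamma(T,\cdot\otimes F)$, turns the definition of $\Phi$ into
\begin{equation}
\int_{T}\Phi(v)\,u=\Res(x(u),v). \label{def}
\end{equation}
Thus a correlator is a weighted average, over the components of $S$, of the numbers $\Res(x(\psi^{k}),v)/\deg T$.

\section{Hodge norm.}

The next lemma collects known facts.

\begin{lemma}\label{hodge}
The spaces $H(f)$ carry Hermitian norms such that:
\begin{itemize}
\item $\|y\otimes y'\|=\|y\|\,\|y'\|$ in $H(f\oplus f')=H(f)\otimes H(f')$;
\item $|\Res(y,y')|\leq\|y\|\,\|y'\|$ for $y,y'\in H(f)$;
\item $|\Res(x,x)|=\|x\|^{2}$ if $x$ is a rational linear combination of Chern characters.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the middle cohomology of the affine space relative to $\{\operatorname{Re}f\gg0\}$. The classes of the forms $e^{-f}\varphi$, with $\varphi$ homogeneous, filter it by the weight of $\varphi$, and the associated graded space is $H(f)$. On the monodromy eigenspaces this is the Hodge filtration of a polarized pure Hodge structure, and the polarization induces the residue pairing (\cite{St}; \cite{He}, \S8). The Hodge decomposition identifies the cohomology with $H(f)$ and so gives a conjugation $y\mapsto\bar{y}$ on $H(f)$.

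By the Hodge--Riemann relations, $\|y\|^{2}=|\Res(y,\bar{y})|$ is a Hermitian norm on each homogeneous component. Declare different components orthogonal. The conjugation is an isometry, so the second property is the Cauchy--Schwarz inequality. The first property holds because the filtration, the real structure and, up to sign, the residue pairing are compatible with the K\"unneth isomorphism. Finally, by \cite{BW}, Chern characters are rational classes of middle Hodge type, up to a common nonzero factor. This gives the third property.
\end{proof}

For a graded factorization $E$ of $w$ let $\rho(E)$ be the total dimension of the cohomology of its fibre at $0\in\mathbb{A}$.

\begin{proposition}\label{rank}
We have $\|\ch E\|\leq\mu(w)^{1/2}\rho(E)$.
\end{proposition}

\begin{proof}
After splitting off contractible summands, $E$ has total rank $\rho(E)$. Let $d=\dim\mathbb{A}$. The $d$ partial derivatives of $w$ form a regular sequence, and each of them acts null-homotopically on the complex $E^{-}\otimes E$. Tensoring this complex with their Koszul complex therefore multiplies the dimension of its homology by $2^{d}$. The result is quasi-isomorphic to $E^{-}\otimes E\otimes\mathcal{O}_{\mathbb{A}}/(\partial w)$, which has dimension $\rho(E)^{2}\mu(w)$. By (\ref{hrr}) and lemma \ref{hodge},
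\[
\|\ch E\|^{2}=|\chi(E^{-}\otimes E)|\leq\rho(E)^{2}\mu(w).\qedhere
\]
\end{proof}

The next argument is the one used in \cite{P} to prove homogeneity of virtual classes.

\begin{proposition}\label{pure}
We have $\|x(\psi^{k})\|\leq C^{n}\max\rho(E_{\mathcal{O}(-\Psi)})$, where the maximum is over $\Psi=\sum l_{j}\psi_{j}$ with integers $l_{j}\geq0$ and $|l|\leq n$.
\end{proposition}

\begin{proof}
The complex $E_{F}^{-}\otimes E_{F'}$ is the complex of derived global sections of a Koszul factorization of zero, twisted by $F\boxtimes F'$. This factorization lives on the vector bundle $\ker(\mathcal{A}\boxplus\mathcal{A}\to\mathbb{A})$ over $T\times T$. It is built on $\mathcal{B}\boxplus\mathcal{B}$ and is exact off the zero section. By \cite{PV1}, \S3, its localized Chern character multiplied by $\td(\mathcal{B}\boxplus\mathcal{B})$ is concentrated in codimension $2\rk\mathcal{B}$. It thus defines a class $c$ on $T\times T$ of pure codimension $2\rk\mathcal{B}-2\rk\mathcal{A}+\dim\mathbb{A}$.

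The Riemann--Roch theorem for $2$-periodic complexes \cite{Ch}, together with (\ref{hrr}) and lemma \ref{hodge}, gives
\[
\|x(u)\|^{2}=\Bigl|\int_{T\times T}c\cdot(u\boxtimes u)\Bigr|.
\]
So $x$ vanishes on homogeneous classes of all codimensions except possibly one.

Suppose $x(\psi^{k})\neq0$. Then this codimension is $|k|\leq n-3$. The class $F=\prod_{j}(1-\mathcal{O}(-\psi_{j}))^{k_{j}}$ equals $F_{u}$, where $u$ is $\psi^{k}$ plus terms of higher codimension. Hence $x(\psi^{k})=\ch E_{F}$. Expand $F$ into $2^{|k|}$ line bundles with signs and apply proposition \ref{rank}.
\end{proof}

\section{Logarithmic forms.}

We have no control over the bundles $\mathcal{A}$ and $\mathcal{B}$, so we need another presentation of the complexes $R_{i}$.

Residues at the markings trivialize $\pi_{*}\omega_{\log}$ on $\Mbar$. For $\xi\in\mathbb{C}^{n}$ with $\sum\xi_{j}=0$ let $\eta_{\xi}$ be the corresponding section of $\omega_{\log}$. On a smooth fibre it is $\sum\xi_{j}\,dz/(z-z_{j})$. Let $\mathcal{U}$ be the open set of those $\xi$ for which no proper nonempty subsum vanishes. For $\xi\in\mathcal{U}$ the form $\eta_{\xi}$ has nonzero residue at every node and marking of every fibre. So its zero divisor $D_{\xi}$ avoids the nodes and markings and is finite and flat of degree $n-2$ over $\Mbar$.

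Let $\sigma_{\xi}:X_{\xi}\to\Mbar$ be the scheme of orderings $D_{\xi}=x_{1}+\ldots+x_{n-2}$. It is finite and flat of degree $(n-2)!$.

\begin{lemma}\label{smooth}
For general $\xi^{1},\ldots,\xi^{N}\in\mathcal{U}$ the scheme $X=X_{\xi^{1}}\times_{\Mbar}\ldots\times_{\Mbar}X_{\xi^{N}}$ is smooth, and the preimage in $X$ of every open boundary stratum is smooth. Moreover $K_{X}=K_{\Mbar}+N\kappa$.
\end{lemma}

\begin{proof}
Let the $\xi^{i}$ vary, which gives a scheme $\mathcal{X}$ over $\Mbar\times\mathcal{U}^{N}$. In genus zero, an effective divisor in the smooth locus which has the multidegree of $\omega_{\log}$ is the divisor of a section of $\omega_{\log}$, unique up to a scalar. Hence $\mathcal{X}$ is open in a $(\mathbb{C}^{*})^{N}$-torsor over an open subset of a fibre power of the smooth locus of the universal curve. So $\mathcal{X}\to\Mbar$ is smooth. Generic smoothness of the projections to $\mathcal{U}^{N}$, from $\mathcal{X}$ and from the preimages of the strata, gives the first assertion.

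The relative dualizing sheaf of $X_{\xi}$ is $\det(\pi_{*}\mathcal{O}_{D_{\xi}})^{-1}$, the different being the Vandermonde determinant. Twice its class is the class of the discriminant. Since $D_{\xi}$ avoids the markings, this is
\[
\pi_{*}\bigl(D_{\xi}\cdot(c_{1}(\omega)+D_{\xi})\bigr)=2\pi_{*}\bigl(c_{1}(\omega_{\log})^{2}\bigr)=2\kappa.
\]
The group $\operatorname{Pic}\Mbar$ has no torsion, so each factor of $X$ contributes $\kappa$.
\end{proof}

Fix such $\xi^{i}$, write $D_{i}=D_{\xi^{i}}$ and put
\[
A_{i}=\pi_{*}(L_{i}\otimes\omega),\qquad B_{i}=\pi_{*}(L_{i}\otimes\omega|_{D_{i}}).
\]
The bundle $L_{i}$ has positive degree on every component of every fibre. Hence $R^{1}\pi_{*}(L_{i}\otimes\omega)=0$, and $A_{i}$, $B_{i}$ are vector bundles compatible with base change. We have $\rk A_{i}\leq2n$ and $\rk B_{i}=n-2$. Multiplication by $\eta_{\xi^{i}}$ maps $L_{i}(-\Sigma)$ to $L_{i}\otimes\omega$ with cokernel $L_{i}\otimes\omega|_{D_{i}}$. Therefore
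\begin{equation}
R_{i}\simeq[A_{i}\to B_{i}]. \label{pres}
\end{equation}
For $a,b\in\mathbb{Z}_{\geq0}^{N}$ put
\[
\mathcal{E}_{a,b}=\bigotimes_{i}\Lambda^{a_{i}}B_{i}\otimes\Sym^{b_{i}}A_{i}.
\]

\begin{lemma}\label{summand}
Let $L$ be a line bundle on $D_{\xi}$, after any base change. For $m\leq n-2$ the bundle $\Lambda^{m}\pi_{*}L$ is a direct summand of $\sigma_{\xi*}(x_{1}^{*}L\otimes\ldots\otimes x_{m}^{*}L)$.
\end{lemma}

\begin{proof}
Send $s_{1}\wedge\ldots\wedge s_{m}$ to $\det(s_{l}(x_{j}))$. The image lies in the direct summand on which $\mathfrak{S}_{m}$ acts by the sign and $\mathfrak{S}_{n-2-m}$ acts trivially. \'Etale locally on the base, $L$ is trivial, $D_{\xi}$ is defined by a monic polynomial, and $X_{\xi}$ is the spectrum of its splitting algebra. The summand in question is then free on the alternants $\det(x_{j}^{e_{l}})$ with $0\leq e_{1}<\ldots<e_{m}<n-2$. So our map is an isomorphism onto it.
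\end{proof}

\section{Reduction to vector bundles.}

\begin{proposition}\label{reduction}
There is $C_{1}$ such that for every divisor $\Psi$ on $T$
\[
\rho(E_{\mathcal{O}(-\Psi)})\leq\sum_{|a|+|b|\leq C_{1}n}h^{*}(T,\mathcal{E}_{a,b}(K_{T}+\Psi)).
\]
\end{proposition}

\begin{proof}
Since $Z$ is flat, the left side equals $h^{*}(T,\mathcal{K}(-\Psi))$, where
\[
\mathcal{K}=(\Sym^{\bullet}\mathcal{A}'^{\vee}\otimes\Lambda^{\bullet}\mathcal{B}^{\vee},\ \iota_{\beta}+\alpha\wedge).
\]
Give $\mathcal{A}_{i}'^{\vee}$ degree $2q_{i}$ and $\mathcal{B}_{i}^{\vee}$ degree $2q_{i}-1$. Both parts of the differential then have degree $1$. Thus $\mathcal{K}$ is a finite direct sum of complexes of vector bundles of finite rank, placed in rational degrees and bounded below.

The map $\iota_{\beta}$ preserves the weight, and $\alpha\wedge$ raises it. The filtration by weight is finite in each degree. Its associated graded complex is the direct sum over $m\in\mathbb{Z}_{\geq0}^{N}$ of the derived symmetric powers
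\begin{equation}
\bigotimes_{i}\Sym^{m_{i}}(R_{i}^{\vee}),\quad\text{with degrees increased by }2\sum_{i}q_{i}m_{i}. \label{graded}
\end{equation}
By (\ref{pres}), the complex (\ref{graded}) is quasi-isomorphic to a complex made of the bundles $\mathcal{E}_{a,b}^{\vee}$ with $a+b=m$. These sit in degrees at least $2\sum q_{i}m_{i}-Nn$.

Let $\mathcal{K}_{s}$ be the fibre of $\mathcal{K}$ at a point $s\in T$. By the above, $H^{t}(\mathcal{K}_{s})=0$ for $t<-Nn$. Further, $\mathcal{K}_{s}$ is a free differential graded module of finite rank over the polynomial ring $\Sym^{\bullet}\mathcal{A}_{s}'^{\vee}$, and its cohomology is supported at the origin. Being a Koszul complex, it is dual to itself up to the factor $\det\mathcal{B}_{s}$. Local duality gives
\[
\dim H^{t}(\mathcal{K}_{s})=\dim H^{t_{0}-t}(\mathcal{K}_{s}),\qquad t_{0}=\sum_{i}(\rk\mathcal{A}'_{i}-\rk\mathcal{B}_{i})(1-2q_{i}).
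\]
Here $\rk\mathcal{A}'_{i}-\rk\mathcal{B}_{i}=\rk A_{i}-\rk B_{i}$, so $|t_{0}|\leq2Nn$. Hence all fibres of $\mathcal{K}$, and therefore $\mathcal{K}$ itself, are exact in degrees above $3Nn$.

It follows that $\mathbb{H}^{t}(T,\mathcal{K}(-\Psi))=0$ for $t>(3N+1)n$. In the remaining degrees the hypercohomology is bounded by that of the complexes (\ref{graded}). Only those with $2\sum q_{i}m_{i}\leq(4N+1)n$ contribute, and for them $|m|\leq C_{1}n$. Finally $h^{*}(T,\mathcal{E}_{a,b}^{\vee}(-\Psi))=h^{*}(T,\mathcal{E}_{a,b}(K_{T}+\Psi))$ by Serre duality.
\end{proof}

\section{Estimates of cohomology.}

For $4\leq j\leq n$ let $\theta_{j}$ be the pullback of $\psi_{j}$ from $\Mbar_{0,j}$, and put $\theta=\theta_{n}=\psi_{n}$. The $\theta_{j}$ are base point free, and $\theta$ defines a birational morphism $\Mbar\to\mathbb{P}^{n-3}$ which is an embedding on $M$ \cite{K}. Applying the canonical bundle formula to the successive forgetful maps gives (see \cite{KT})
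\begin{equation}
\kappa=\theta_{4}+\ldots+\theta_{n}. \label{kappa}
\end{equation}

In this section $Y\subset T$ is an intersection of general members of base point free linear systems, and $Y=T$ is allowed. It is smooth and of pure dimension, but may be disconnected. Let $Y^{\circ}$ be the part of $Y$ where the curve is smooth and all $D_{i}$ are reduced. It is dense in $Y$. In particular $\theta$ is big on every component of $Y$.

\subsection{Vanishing.}

\begin{proposition}\label{vanishing}
Let $\Theta$ be a nef divisor on $Y$ which is big on every component. Then $H^{p}(Y,\mathcal{E}_{a,b}(K_{Y}+N\kappa+\Theta))=0$ for $p>0$.
\end{proposition}

\begin{proof}
We may assume that all $a_{i}\leq n-2$. Put $X_{Y}=X\times_{\Mbar}Y$. By lemmas \ref{cover} and \ref{smooth} and Bertini's theorem, $X_{Y}$ is smooth, the preimage of $\Delta$ in it has normal crossings, and $K_{X_{Y}}=K_{Y}+N\kappa$.

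Let $\mathcal{Y}$ be the $|b|$-fold fibre power of the twisted curve over $X_{Y}$. At a node this curve has the \'etale local equation $yy'=$ a monomial in the boundary coordinates. So $\mathcal{Y}$ is a Gorenstein Deligne--Mumford stack with toric, hence rational, singularities.

Let $\mathcal{L}$ be the tensor product of the following line bundles on $\mathcal{Y}$. For each $i$, take the pullbacks of $L_{i}$ from $b_{i}$ of the factors, so that each factor is used once. Take also the bundles $x_{j}^{*}(L_{i}\otimes\omega)$ for $j\leq a_{i}$, where the $x_{j}$ are the points of $D_{i}$. The bundle $\omega_{\log}$ is nef on the universal curve and ample on its fibres. Moreover $L_{i}$ is numerically $q_{i}\omega_{\log}$, and $\omega=\omega_{\log}$ along $D_{i}$. So $\mathcal{L}$ is nef, and it is ample relative to $X_{Y}$. Therefore $\mathcal{L}(\Theta)$ is nef and big.

Choose a generically finite surjection $\widetilde{\mathcal{Y}}\to\mathcal{Y}$ from a smooth projective scheme. Since the singularities are rational, pullback and trace exhibit $\omega_{\mathcal{Y}}$ as a direct summand of the derived direct image of $\omega_{\widetilde{\mathcal{Y}}}$. The Kawamata--Viehweg theorem on $\widetilde{\mathcal{Y}}$ then shows that $\omega_{\mathcal{Y}}\otimes\mathcal{L}(\Theta)$ has no higher cohomology. By the K\"unneth formula its derived direct image on $Y$ is
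\[
\mathcal{O}(K_{Y}+N\kappa+\Theta)\otimes\bigotimes_{i}\Bigl(A_{i}^{\otimes b_{i}}\otimes\sigma_{\xi^{i}*}\bigotimes_{j\leq a_{i}}x_{j}^{*}(L_{i}\otimes\omega)\Bigr).
\]
By lemma \ref{summand}, the bundle in the statement is a direct summand of this one.
\end{proof}

\subsection{Slopes.}

Let $P$ be a nef divisor on $\Mbar$. By the negativity lemma for $\Mbar\to\mathbb{P}^{n-3}$, the class $(P\cdot\theta^{n-4})\theta-P$ is represented by an effective divisor supported on $\Delta$. We have $\psi_{j}\cdot\theta^{n-4}\leq n-3$, and $\psi_{j}-\theta_{j}$ is effective. Hence
\begin{equation}
\psi_{j}\cdot\Gamma\leq(n-3)\,\theta\cdot\Gamma,\qquad\theta_{j}\cdot\Gamma\leq(n-3)\,\theta\cdot\Gamma \label{degree}
\end{equation}
for every curve $\Gamma$ which meets $M$. For the same reason $n\theta-\theta_{j}$ is effective.

We say that a bundle $\mathcal{F}$ on $Y$ has \emph{slope at most $t$} if the following holds. For every smooth connected projective curve $\Gamma\to Y$ whose image meets $Y^{\circ}$, every line subbundle of $\mathcal{F}|_{\Gamma}$ has degree at most $t\,\theta\cdot\Gamma$. Equivalently, $\mathcal{F}^{\vee}(t\theta)$ is nef on all such curves. Tensor products of nef bundles are nef (\cite{L}, \S6.2). So these bounds add under tensor products and pass to direct summands.

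\begin{lemma}\label{slope}
The bundles $A_{i}$ and $B_{i}$ have slope at most $2n$.
\end{lemma}

\begin{proof}
A line subbundle $\ell\subset A_{i}|_{\Gamma}$ gives a section of $L_{i}\otimes\omega_{\log}\otimes\ell^{-1}$ which is nonzero on the generic fibre. Its $r$-th power is a section of $\omega_{\log}^{r(1+q_{i})}\otimes\ell^{-r}$ on the coarse curve. It vanishes along the $n$-th marking to some order $c\leq r(1+q_{i})(n-2)$. Since $\omega_{\log}$ is trivial along the marking, the leading coefficient is a nonzero section of $\ell^{-r}(c\theta)$ on $\Gamma$. Hence $\deg\ell\leq2n\,\theta\cdot\Gamma$.

For $B_{i}$ we may replace $\Gamma$ by a finite cover, so that $D_{i}$ is a sum of distinct sections $x_{j}$. Then $B_{i}|_{\Gamma}$ is a subsheaf of $\bigoplus_{j}x_{j}^{*}(L_{i}\otimes\omega)$. Regard $x_{j}$ as a map $\Gamma\to\Mbar_{0,n+1}$. The $j$-th summand has degree $(1+q_{i})\psi_{n+1}\cdot\Gamma$. By (\ref{degree}) for $n+1$ points, this is at most $2n\,\psi_{n}\cdot\Gamma$, where $\psi_{n}$ is taken on $\Mbar_{0,n+1}$. Since $x_{j}$ is disjoint from the $n$-th marking, $\psi_{n}\cdot\Gamma=\theta\cdot\Gamma$.
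\end{proof}

\begin{lemma}\label{sections}
Let $d=\dim Y$ and let $\mathcal{F}$ have slope at most $t\in\mathbb{Z}_{\geq0}$. Then
\[
h^{0}(Y,\mathcal{F})\leq\rk\mathcal{F}\cdot(\theta^{d}\cdot Y)\binom{t+d}{d}.
\]
\end{lemma}

\begin{proof}
The case $d=0$ is clear. Let $d>0$. Then $H^{0}(Y,\mathcal{F}(-(t+1)\theta))=0$, because a nonzero section would violate the slope bound on a general curve. So for general $Y'\in|\theta|_{Y}|$ we have $h^{0}(Y,\mathcal{F})\leq\sum_{s=0}^{t}h^{0}(Y',\mathcal{F}(-s\theta))$. Apply induction and the identity $\sum_{s=0}^{t}\binom{t-s+d-1}{d-1}=\binom{t+d}{d}$.
\end{proof}

\subsection{Total dimension.}

\begin{proposition}\label{total}
Let $|a|+|b|\leq C_{1}n$, and let $\Psi=\sum l_{j}\psi_{j}$ with $l_{j}\geq0$ and $|l|\leq n$. Then
\[
h^{*}(T,\mathcal{E}_{a,b}(K_{T}+\Psi))\leq C^{n}\,n!\,\deg T\cdot\rk\mathcal{E}_{a,b}.
\]
\end{proposition}

\begin{proof}
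By (\ref{kappa}) we can write $N\kappa+\theta=P_{1}+\ldots+P_{\nu}$, where $\nu=N(n-3)+1$ and each $P_{s}$ is one of the $\theta_{j}$. For each $s$ fix a sequence of general members of $|P_{s}|$. For $c\in\mathbb{Z}_{\geq0}^{\nu}$ let $Y_{c}\subset T$ be the intersection of the first $c_{s}$ members of the $s$-th sequence, over all $s$. It is empty if $|c|>n-3$. Put
\[
g(c,s)=h^{*}\bigl(Y_{c},\mathcal{E}_{a,b}(K_{Y_{c}}+\Psi+P_{1}+\ldots+P_{s})\bigr).
\]
Let $e_{s}$ be the $s$-th basis vector. The restriction sequence for $Y_{c+e_{s}}\subset Y_{c}$ and the adjunction formula give
\[
g(c,s-1)\leq g(c,s)+g(c+e_{s},s-1).
\]
Iterating for $s=1,\ldots,\nu$ in turn, we obtain $g(0,0)\leq\sum_{|c|\leq n-3}g(c,\nu)$. The sum has at most $2^{\nu+n}$ terms.

By proposition \ref{vanishing} with $\Theta=\Psi+\theta$, we have $g(c,\nu)=h^{0}(Y_{c},\mathcal{F})$, where
\[
\mathcal{F}=\mathcal{E}_{a,b}\Bigl(K_{T}+\Psi+\sum_{s}(c_{s}+1)P_{s}\Bigr)\Big|_{Y_{c}}.
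\]
By lemma \ref{cover}, $\kappa-K_{T}$ is the reduced boundary divisor of $T$. So (\ref{kappa}), (\ref{degree}) and lemma \ref{slope} show that $\mathcal{F}$ has slope at most $C_{2}n^{2}$, with $C_{2}=2C_{1}+N+3$.

Put $d=n-3-|c|$. All $P_{s}$ are nef and all $n\theta-P_{s}$ are effective, so $\theta^{d}\cdot Y_{c}\leq n^{|c|}\deg T$. Lemma \ref{sections} now gives
\[
\frac{g(c,\nu)}{\deg T\cdot\rk\mathcal{E}_{a,b}}\leq n^{|c|}\frac{(2C_{2}n^{2})^{d}}{d!}\leq(2C_{2})^{n}\,n^{n-3}\,\frac{n^{d}}{d!}\leq(2e^{2}C_{2})^{n}\,n!.\qedhere
\]
\end{proof}

\section{Convergence.}

Give $H(W_{\gamma})=H(-W_{\gamma})$ the norm of lemma \ref{hodge} for $-W_{\gamma}$. Give $\mathcal{H}$ the sum of the norms of its summands.

\begin{proposition}\label{bound}
For every pair $(W,G)$ there is $C$ such that (\ref{main}) holds for all $n\geq3$, all $k_{j}\geq0$ and all $v_{j}\in\mathcal{H}$.
\end{proposition}

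\begin{proof}
The case $n=3$ only affects the constant. By multilinearity we may assume that $v_{j}\in H(W_{\gamma_{j}})^{G}$. Since $\rk A_{i}\leq2n$ and $\rk B_{i}\leq n$, we have
\[
\sum_{|a|+|b|\leq C_{1}n}\rk\mathcal{E}_{a,b}\leq2^{Nn}\binom{2Nn+C_{1}n}{2Nn}\leq C^{n}.
\]
Propositions \ref{pure}, \ref{reduction} and \ref{total} therefore give $\|x(\psi^{k})\|\leq C^{n}n!\deg T$. By lemma \ref{hodge},
\[
|\Res(x(\psi^{k}),v)|/\deg T\leq C^{n}\,n!\,\|v_{1}\|\cdots\|v_{n}\|.
\]
By (\ref{def}), the correlator is an average of the numbers $\Res(x(\psi^{k}),v)/\deg T$, so it satisfies the same bound.
\end{proof}

\begin{corollary}
The genus zero descendant potential of $(W,G)$ converges absolutely for $\sum_{k}\|t_{k}\|<1/C$. In particular the formal Frobenius (super)manifold of $(W,G)$ is the completion of an analytic one, defined on a ball in $\mathcal{H}$.
\end{corollary}

\begin{proof}
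The term of degree $n$ of the potential is $\frac{1}{n!}\sum\langle\tau_{k_{1}}(t_{k_{1}})\ldots\tau_{k_{n}}(t_{k_{n}})\rangle_{0}$. By proposition \ref{bound} it is majorized by $(C\sum_{k}\|t_{k}\|)^{n}$. The axioms of a Frobenius manifold hold formally by \cite{PV3}, hence they hold on the ball.
\end{proof}

On the even part of this ball the deformed flat connection has a fundamental solution which is holomorphic for all $\hbar\in\mathbb{C}^{*}$. So the construction of \cite{B}, \S2, attaches to every pair $(W,G)$ an analytic semi-infinite variation of Hodge structures.

\section{Concluding remarks.}

The proof does not cover higher genus. It relies on logarithmic forms which vanish on no component of any fibre and whose zeros are in general position in the sense of lemma \ref{smooth}. In genus $g$ one can obtain forms with the first property by pullback along admissible covers. Their zeros then collide on all sheets at once, and the proof of proposition \ref{vanishing} no longer applies.

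For broad insertions our result concerns the classes of \cite{PV3}. It passes to the analytic classes of \cite{FJR} in the cases where the two theories are known to agree.

The Landau--Ginzburg/Calabi--Yau correspondence predicts an analytic continuation of the Frobenius manifold far beyond the ball obtained here. The corollary provides the germ to be continued, and the continuation itself is a separate problem.

\end{document}
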